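\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\suc}{\operatorname{\mathsf{succ}}}
\newcommand{\stem}{\operatorname{\mathsf{stem}}}
\newcommand{\unif}{\operatorname{\mathsf{non}}}
\newcommand{\UNIF}{\mathsf{NON}}
\newcommand{\ZFCa}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\rationals}{{\mathbb Q}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\SN}{{\mathcal{SN}}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\ctble}{[2^\omega]^{\leq\aleph_0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Continuous images of sets of reals via Laver and random forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartoszy\'nski and Shelah that,
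consistently, every uncountable set of reals has a continuous image which is
not of measure zero. Their theorem, in its general form for $\sigma$-ideals,
holds in the classical model obtained by alternating Laver and random forcing.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a Polish space and let $\J$ be a proper $\sigma$-ideal on $Y$
containing all singletons. Write $\unif(\J)$ for the least size of a subset of
$Y$ which is not in $\J$. Following \cite{BS}, put
\begin{align*}
\UNIF(\J)&=\{X\subseteq 2^\omega: F[X]\in\J
  \text{ for all continuous } F:X\longrightarrow Y\},\\
\UNIF^\star(\J)&=\{X\subseteq 2^\omega: F[X]\in\J
  \text{ for all continuous } F:2^\omega\longrightarrow Y\}.
\end{align*}
Thus $\ctble\subseteq\UNIF(\J)\subseteq\UNIF^\star(\J)$. As in the proofs of
\cite{BS}, reals are elements of $2^\omega$; the real line is discussed at the
end. We regard $2^\omega$ as a group under addition modulo $2$, and
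$\rationals$ is its subgroup of eventually zero sequences. The ideals of null,
meager and strong measure zero sets are denoted by $\N$, $\M$ and $\SN$.

Bartoszy\'nski and Shelah \cite{BS} constructed a model of $\ZFCa$ in which
\begin{itemize}
\item for every $\J$,
  $\UNIF(\J)=\ctble\iff\unif(\J)<2^{\aleph_0}$, and likewise for
  $\UNIF^\star(\J)$,
\item $\unif(\N)=\aleph_1<2^{\aleph_0}$, so that every uncountable set has a
  continuous image outside $\N$.
\end{itemize}
They alternate Laver forcing with a new forcing ${\mathbb P}_g$, made of trees
with norms. Most of their work goes into choosing the norms, reading names in
${\mathbb P}_g$, and showing that ${\mathbb P}_g$ preserves outer measure.

We will show that no new forcing is needed. Both statements hold after
alternating Laver and random forcing, and for this iteration the preservation of
outer measure is a classical theorem of Judah and Shelah \cite{JS}. The new
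point is that a Laver real followed by a random real maps every uncountable set
from the ground model onto an $\omega$-splitting family, and a second Laver real
maps such a family onto a set containing all old reals, up to finite changes.
The resulting function is even a group homomorphism.

The overall plan is that of \cite{BS}: cover the reals of an intermediate model
by countably many continuous images of the given set, a property which no later
forcing can destroy. From there we also take the idea of computing each digit of
the image from a finite piece of the argument, on a scale given by a Laver real.
Our use of Bessel's inequality corresponds to the counting of biased coordinates
in \cite{BS}. Lemma~\ref{laver} below is a form of Laver's lemma \cite{Laver},
with the usual proof. Continuous maps onto splitting families were obtained
earlier by Bartoszy\'nski \cite{Split} from Hechler reals, which are not
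available here because they make the old reals null. The pruning in
Lemma~\ref{cover} is a familiar device; compare the use of the parity function
in \cite{Miller}.

\section{Making $\UNIF(\J)$ countable}

The following theorem takes the place of ${\mathbb P}_g$. It is proved in the
next section.

\begin{theorem}\label{step}
Suppose that $\ell$ is a Laver real over $\V$, $r$ is a random real over
$\V[\ell]$, and $d$ is a Laver real over $\V[\ell][r]$. In $\V[\ell][r][d]$
there is a continuous homomorphism $F:2^\omega\longrightarrow 2^\omega$ such
that
$$\V\cap 2^\omega\subseteq F[X]+\rationals$$
for every uncountable $X\subseteq 2^\omega$ from $\V$.
\end{theorem}

Assume $\CH$ in $\V$. Let
$\langle{\mathcal P}_\alpha,\dot{\mathcal Q}_\alpha:\alpha<\omega_2\rangle$ be
the countable support iteration in which $\dot{\mathcal Q}_\alpha$ is Laver
forcing for even $\alpha$ and random forcing for odd $\alpha$, and write
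$\V_\alpha$ for the extension by ${\mathcal P}_\alpha$. We use the standard
facts about such iterations (see \cite{BJ}): ${\mathcal P}_{\omega_2}$ is proper
and $\aleph_2$-cc, $2^{\aleph_0}=\aleph_2$ in $\V_{\omega_2}$, and every set of
at most $\aleph_1$ reals in $\V_{\omega_2}$ belongs to some $\V_\alpha$ with
$\alpha<\omega_2$. Since Laver reals are dominating, ${\mathfrak b}=\aleph_2$ in
$\V_{\omega_2}$.

\begin{theorem}\label{main}
The following hold in $\V_{\omega_2}$.
\begin{enumerate}
\item If $X,Z\subseteq 2^\omega$, $X$ is uncountable and $|Z|\leq\aleph_1$, then
  $Z\subseteq F[X]+\rationals$ for some continuous homomorphism
  $F:2^\omega\longrightarrow 2^\omega$.
\item For every $\sigma$-ideal $\J$ as above,
$$\UNIF(\J)=\ctble\iff\UNIF^\star(\J)=\ctble\iff\unif(\J)<2^{\aleph_0}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $|X|=\aleph_1$. Choose an even $\alpha<\omega_2$ with
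$X,Z\in\V_\alpha$, and apply Theorem~\ref{step} over $\V_\alpha$ to the next
three generic reals. The inclusion $Z\subseteq F[X]+\rationals$ holds in
$\V_{\alpha+3}$, and it remains true when the code of $F$ is interpreted in
$\V_{\omega_2}$.

(2) If $\unif(\J)=2^{\aleph_0}$, then all sets of size $\aleph_1$ belong to
$\UNIF(\J)$, so both equalities fail.

Otherwise fix $E\subseteq Y$ of size $\aleph_1$ with $E\notin\J$. As $Y$ is a
continuous image of $\omega^\omega$ and ${\mathfrak b}>\aleph_1$, countably many
compact sets cover $E$. We may therefore assume that $E$ lies in a single
compact set. Then $E=\varphi[Z]$ for some continuous
$\varphi:2^\omega\longrightarrow Y$ and some $Z$ of size $\aleph_1$. Given an
uncountable $X\subseteq 2^\omega$, take $F$ from (1). Since
$$E\subseteq\bigcup_{q\in\rationals}\varphi\bigl[F[X]+q\bigr],$$
one of the continuous maps $x\mapsto\varphi(F(x)+q)$ sends $X$ onto a set
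outside $\J$. Hence $X\notin\UNIF^\star(\J)$, and both equalities hold.
\end{proof}

\section{Construction of $F$}

A Laver condition is a tree $T$ of strictly increasing finite sequences of
integers, with a stem, such that $\suc_T(t)=\{n:t^\frown n\in T\}$ is infinite
whenever $\stem(T)\subseteq t\in T$. Subtrees are stronger conditions, and $T_t$
is the set of nodes of $T$ comparable with $t$. Recall the pure decision
property \cite{Laver}: if $T$ forces that $\dot a$ belongs to a given finite set
from the ground model, then some subtree of $T$ with the same stem decides
$\dot a$.

We prove one lemma for each of the three generic reals.

\begin{lemma}\label{laver}
Let $\ell$ be a Laver real over $\V$. Suppose that
$\langle S_k:k\in\omega\rangle\in\V[\ell]$, where $S_k\subseteq 2^{\ell(k)}$ and
$|S_k|\leq 8^k$. Then all but countably many $x\in\V\cap 2^\omega$ satisfy
$$\forall^\infty k\ \ x\rest\ell(k)\notin S_k.$$
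\end{lemma}

\begin{proof}
Extend the members of $S_k$ by zeros and list them as a tuple
$y_k\in(2^\omega)^{8^k}$, filling any unused places with the zero sequence. Once
$\ell(k)$ is known, there are only finitely many possibilities for $y_k$.

Given a condition $T$, shrink it by recursion on $k\geq|\stem(T)|$. At stage
$k$, do the following for each node $t$ of length $k$ in the current tree. For
every successor $n$ of $t$, use pure decision to shrink the tree above
$t^\frown n$ so that it forces $\dot y_k=y_{t,n}$ for some tuple
$y_{t,n}\in\V$. Then, by compactness, keep only an infinite set of successors
$n$ along which $y_{t,n}$ converges to a tuple $y_t$. Stage $k$ removes no nodes
of length at most $k$, so in the end we obtain a condition $T'\subseteq T$. Let
$D$ be the countable set of all entries of the tuples $y_t$.

Fix $x\in 2^\omega\setminus D$ in $\V$. For each $t\in T'$ extending the stem,
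there are only finitely many $n\in\suc_{T'}(t)$ such that $x\rest n$ is an
initial segment of an entry of $y_{t,n}$; otherwise $x$ would be an entry of
$y_t$. Given any condition $T''\subseteq T'$, delete these successors at every
node extending $\stem(T'')$. What remains is a condition forcing that
$x\rest\dot\ell(k)\notin\dot S_k$ for all $k\geq|\stem(T'')|$. Thus $T'$ forces
the conclusion for every old real outside $D$, and such conditions $T'$ are
dense.
\end{proof}

\begin{definition}
A real $w\in 2^\omega$ splits a set $A\subseteq\omega$ if it takes each of the
values $0$ and $1$ infinitely often on $A$. A set $W\subseteq 2^\omega$ is
$\omega$-splitting if for every countable family of infinite subsets of $\omega$
there is $w\in W$ which splits all of them.
\end{definition}

In $\V[\ell]$ let $\Omega=\prod_k 2^{\ell(k)}$, with the uniform product measure
$\mu$. Concatenation identifies $\Omega$ with $2^\omega$, so we may view the
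random real as a point $r=\langle r_k:k\in\omega\rangle$ of $\Omega$. Define a
continuous homomorphism $H:2^\omega\longrightarrow 2^\omega$ by
$$H(x)(k)=\sum_{i<\ell(k)}r_k(i)\,x(i)\pmod 2.$$

\begin{lemma}\label{random}
For every infinite $A\subseteq\omega$ in $\V[\ell][r]$, the real $H(x)$ splits
$A$ for all but countably many $x\in\V\cap 2^\omega$.
\end{lemma}

\begin{proof}
Choose in $\V[\ell]$ a sequence of Borel functions
$a_n:\Omega\longrightarrow\omega$ such that $a_0<a_1<\cdots$ everywhere and
$A=\{a_n(r):n\in\omega\}$. Note that $a_n\geq n$. Work in $\V[\ell]$. For
$s\in 2^{\ell(k)}$ and $\rho\in\Omega$ put
$$\chi_{k,s}(\rho)=(-1)^{\sum_{i<\ell(k)}\rho_k(i)s(i)}.$$
For fixed $k$ these functions are orthonormal in $L^2(\mu)$, being distinct
characters of the group $\Omega$. For a clopen set $C\subseteq\Omega$ let
$$S^C_k=\left\{s\in 2^{\ell(k)}:\exists n\leq k\ \
  \left|\int_{C\cap\{a_n=k\}}\chi_{k,s}\,d\mu\right|>2^{-k}\right\}.$$
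By Bessel's inequality, applied to the characteristic function of
$C\cap\{a_n=k\}$, each $n$ contributes at most $4^k$ elements. So
$|S^C_k|\leq(k+1)4^k\leq 8^k$. There are countably many clopen sets, so by
Lemma~\ref{laver} all but countably many $x\in\V\cap 2^\omega$ satisfy
$$\forall C\ \forall^\infty k\ \ x\rest\ell(k)\notin S^C_k.$$

Fix such an $x$. Define $g_n:\Omega\longrightarrow\{-1,1\}$ by letting
$g_n=\chi_{k,x\rest\ell(k)}$ on the set $\{a_n=k\}$. For each clopen $C$ and all
sufficiently large $n$,
$$\left|\int_C g_n\,d\mu\right|\leq
  \sum_{k\geq n}\left|\int_{C\cap\{a_n=k\}}\chi_{k,x\rest\ell(k)}\,d\mu\right|
  \leq\sum_{k\geq n}2^{-k}=2^{1-n}.$$
Approximating Borel sets by clopen ones, we get $\int_B g_n\,d\mu\to 0$ for
every Borel set $B$. For $e=\pm1$ let
$B_e=\{\rho:\forall^\infty n\ g_n(\rho)=e\}$. By dominated convergence,
$$e\,\mu(B_e)=\lim_n\int_{B_e}g_n\,d\mu=0.$$
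Thus $B_1$ and $B_{-1}$ are null sets coded in $\V[\ell]$, and $r$ lies in
neither. Since $g_n(r)=(-1)^{H(x)(a_n(r))}$, this says that $H(x)$ splits $A$.
\end{proof}

\begin{lemma}\label{cover}
Suppose that $W$ is $\omega$-splitting in a model $\V'$ and $d$ is a Laver real
over $\V'$. Then for every $z\in\V'\cap 2^\omega$ there is $w\in W$ such that
$$\forall^\infty k\ \ w(d(k))=z(k).$$
\end{lemma}

\begin{proof}
Given $z$ and a condition $T$, choose $w\in W$ which splits $\suc_T(t)$ for
every $t\in T$ extending the stem. At each such $t$ keep only those successors
$n$ for which $w(n)=z(|t|)$. The result is a condition forcing
$w(\dot d(k))=z(k)$ for all $k\geq|\stem(T)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Put $F(x)=H(x)\circ d$. This is a continuous homomorphism. An uncountable set
$X\subseteq 2^\omega$ from $\V$ remains uncountable in $\V[\ell][r]$, so by
Lemma~\ref{random} the set $H[X]$ is $\omega$-splitting there. By
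Lemma~\ref{cover}, applied to $\V'=\V[\ell][r]$ and $W=H[X]$, every
$z\in\V\cap 2^\omega$ differs in only finitely many places from $F(x)$ for some
$x\in X$.
\end{proof}

\section{Measure and category}

To apply Theorem~\ref{main} to $\N$ we need the following preservation theorem.

\begin{theorem}[Judah and Shelah \cite{JS}; see \cite{BJ}]\label{pres}
After a countable support iteration in which every iterand is Laver forcing or
random forcing, the set of ground model reals does not have measure zero.
\end{theorem}

In the terminology of \cite{BJ}, random forcing and Laver forcing preserve
$\sqsubseteq^{\mathrm{random}}$ (Lemma 6.3.12 and Theorem 7.3.39), and countable
support iterations of such forcings preserve outer measure (Theorem 6.3.13). The
last two results are quoted in \cite{BS} as well.

Let ${\mathsf S}$ be the $\sigma$-ideal of strongly non-splitting families from
\cite{BS}. It consists of those ${\mathcal A}\subseteq[\omega]^\omega$ for which
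every infinite subset of $\omega$ has an infinite subset split by no member of
${\mathcal A}$.

\begin{theorem}\label{measure}
In $\V_{\omega_2}$ we have $\unif(\N)=\aleph_1$, and for every uncountable
$X\subseteq 2^\omega$ there is a continuous homomorphism
$F:2^\omega\longrightarrow 2^\omega$ with $F[X]\notin\N$. Moreover,
$$\UNIF^\star(\N)=\UNIF(\N)=\UNIF({\mathsf S})=\SN=\ctble,$$
while every continuous image of a set of size $\aleph_1$ in a perfect Polish
space is meager.
\end{theorem}

\begin{proof}
The set $Z=\V\cap 2^\omega$ has size $\aleph_1$, and it is not null by
Theorem~\ref{pres}. By Theorem~\ref{main}(1), $Z$ is covered by countably many
translates of $F[X]$ for some continuous homomorphism $F$. Hence $F[X]\notin\N$.

Almost every real splits a given infinite set, so the members of ${\mathsf S}$
are null and $\unif({\mathsf S})\leq\unif(\N)=\aleph_1$. Thus
Theorem~\ref{main}(2) applies to both $\N$ and ${\mathsf S}$. Uniformly
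continuous maps preserve strong measure zero, so $\SN\subseteq\UNIF^\star(\N)$.
The last assertion holds because $\unif(\M)\geq{\mathfrak b}=\aleph_2$.
\end{proof}

The existence of an uncountable set in $\UNIF(\M)$ is in fact a theorem of
$\ZFCa$; see \cite{JMSS} and \cite{BS}.

Finally, consider subsets of the real line. An interval has only constant
continuous maps into $2^\omega$, so for arbitrary target spaces one must exclude
sets containing an interval. All other subsets of $\reals$ embed into
$2^\omega$, and Theorem~\ref{main} applies to their continuous images. For
$Y=\reals$ there is no exception. Indeed, work in $\V_{\omega_2}$, and suppose
that $\unif(\J)=\aleph_1$ and $X\subseteq\reals$ is uncountable. Since
${\mathfrak b}>\aleph_1$, some compact set $K$ of irrationals contains
uncountably many points of $X$. Embed $K$ into $2^\omega$ and use
Theorem~\ref{main}(2) to find a continuous $G:K\longrightarrow\reals$ with
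$G[X\cap K]\notin\J$. By Tietze's theorem, $G$ extends continuously to $\reals$.
In particular, every uncountable $X\subseteq\reals$ is mapped by a continuous
real function onto a set of positive outer Lebesgue measure.

\end{document}
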